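\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}

\numberwithin{equation}{section}

\begin{document}

\title[Unmixedness and vertex decomposability of triangle-free graphs]
{Unmixedness and vertex decomposability of\\ triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a graph well-covered when no two of its maximal independent sets differ in
size, that is, when its edge ideal is unmixed. Well-covered graphs and
Cohen-Macaulay graphs have been classified among bipartite graphs, very
well-covered graphs and graphs of girth at least five. In each of these classes
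the Cohen-Macaulay graphs are vertex decomposable. The case of girth four is a
long-standing problem. We prove that recognizing well-covered triangle-free
graphs is coNP-complete, and that recognizing the Cohen-Macaulay graphs among
them is coNP-hard over every field. So unless $\mathrm{NP}=\mathrm{coNP}$,
neither class has an efficiently verifiable characterization. We also construct
triangle-free graphs which are pure shellable but not vertex decomposable. In
fact the deletion of any one vertex destroys their unmixedness.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph, let $k$ be a field, and let $R$ be the
polynomial ring over $k$ whose variables are the vertices of $G$. The products
$uv$, taken over the edges of $G$, generate the edge ideal $I(G)\subseteq R$.
This is the Stanley-Reisner ideal of the complex $\Delta_G$ of independent sets
of $G$. One calls $G$ Cohen-Macaulay when $R/I(G)$ is, and shellable or vertex
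decomposable when $\Delta_G$ is. The ideal $I(G)$ is unmixed exactly when
$\Delta_G$ is pure, and then $G$ is called well-covered. These properties form a
chain:
\begin{equation}\label{eq:chain}
\begin{split}
\text{pure vertex decomposable}&\Longrightarrow\text{pure shellable}\\
&\Longrightarrow\text{Cohen-Macaulay}\Longrightarrow\text{well-covered}.
\end{split}
\end{equation}

Two questions have guided much of the work on edge ideals. In which classes of
graphs can the well-covered members and the Cohen-Macaulay members be described
combinatorially? And in which classes is Cohen-Macaulayness always explained by
a vertex decomposition?

For bipartite graphs the descriptions are due to Ravindra \cite{Ra}, Villarreal
\cite{V2}, and Herzog and Hibi \cite{HH}. Van Tuyl \cite{VT} showed that the
first three properties in \eqref{eq:chain} agree for these graphs. A
well-covered graph without isolated vertices is very well-covered if its maximal
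independent sets contain half of the vertices. Favaron \cite{Fa} described these
graphs, and Crupi, Rinaldo and Terai \cite{CRT} described the Cohen-Macaulay
ones. Mahmoudi, Mousivand, Crupi, Rinaldo, Terai and Yassemi then extended Van
Tuyl's theorem.

\begin{thm}\label{th:vwc} (\cite[Theorem A]{MMCRTY})
Every Cohen-Macaulay very well-covered graph is pure vertex decomposable.
\end{thm}

Another way to go beyond bipartite graphs is to forbid only short cycles. Finbow,
Hartnell and Nowakowski \cite{FHN} classified the well-covered graphs of girth at
least five. For the Cohen-Macaulay property the following is known.

\begin{thm}\label{th:girth} (\cite{BC,HMT} for (i), \cite{CCR} for (ii))
Suppose that
\begin{itemize}
\item[(i)] $G$ has no cycle of length $3$ or $4$, or
\item[(ii)] $G$ has no cycle of length $3$ or $5$.
\end{itemize}
Then $G$ is Cohen-Macaulay if and only if it is pure vertex decomposable.
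\end{thm}

In both cases the cited papers give an explicit description of the
Cohen-Macaulay graphs, and it can be checked in polynomial time.

Triangle-free graphs include the bipartite graphs and both classes of Theorem
\ref{th:girth}. Characterizing the well-covered ones, that is, settling the case
of girth four, is an old problem; see Plummer's survey \cite{Pl}. Pinter
\cite{Pi} studied a planar family, and Hoang and Trung \cite{HT} characterized
the triangle-free Gorenstein graphs. To our knowledge, both questions above have
remained open for triangle-free graphs.

The negative results known for arbitrary graphs do not decide them. Recognizing
well-covered graphs is coNP-complete by Chv\'atal and Slater \cite{CS} and by
Sankaranarayana and Stewart \cite{SS}, but the standard reduction is built on a
large clique. There are Cohen-Macaulay graphs which are not vertex decomposable,
such as the circulant $C_{16}(1,4,8)$ of \cite{EVV} and the minimal examples of
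\cite{VT2}, but we know of no earlier example without triangles.

We answer both questions. Write $\alpha(G)$ for the largest size of an
independent set of $G$.

\medskip
\noindent{\bf Theorem A.} {\it Let $k$ be any field.
\begin{itemize}
\item[{\bf (1)}] Deciding whether a triangle-free graph is well-covered is
coNP-complete.
\item[{\bf (2)}] Deciding whether a well-covered triangle-free graph is
Cohen-Macaulay over $k$ is coNP-hard. The same holds for shellability and for
vertex decomposability.
\end{itemize}
Both statements remain true for $3$-colorable triangle-free graphs.}

\medskip
\noindent{\bf Theorem B.} {\it For every $d\geq 8$ there is a connected
triangle-free graph $G$ with $3d-1$ vertices and $\alpha(G)=d$ such that
\begin{itemize}
\item[{\bf (1)}] $G$ is pure shellable, and hence Cohen-Macaulay over every
field;
\item[{\bf (2)}] there is no vertex $v$ for which $G\setminus\{v\}$ is
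well-covered.
\end{itemize}
In particular, $G$ is not vertex decomposable.}

\medskip
Each of the classifications recalled above provides a short certificate, such as
a perfect matching, a labeling, or a partition into edges and pentagons. By
Theorem A, no characterization with polynomial-time verifiable certificates
exists for well-covered or for Cohen-Macaulay triangle-free graphs, unless
$\mathrm{NP}=\mathrm{coNP}$.

The two theorems also complete the picture for classes defined by lower bounds on
the girth and the odd girth. If the girth is required to be at least $5$, or the
odd girth at least $7$, then Theorem \ref{th:girth} applies. Every other such
class contains all triangle-free graphs. There the Cohen-Macaulay property is
coNP-hard to recognize and does not imply vertex decomposability.

Both proofs start from the half graph, which has vertices $y_i,w_i$ and edges
$y_iw_j$ for $i<j$. In Section 3 it takes over the role of the clique in the
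classical reduction. In Section 4 its linear order is replaced by a tournament.

\section{Basic definitions and tools}

This section fixes the notation and collects the known facts that we need.

For $S\subseteq V(G)$, let $N(S)$ be the set of vertices having a neighbor in
$S$, and put $N[S]=S\cup N(S)$. For a vertex $v$ we write $N(v)$ and $N[v]$. We
say that $S$ \emph{dominates} $W$ if $W\subseteq N[S]$. The subgraph induced on
$V(G)\setminus S$ is denoted by $G\setminus S$. Unlike \cite{MMCRTY}, we allow a
well-covered graph to have isolated vertices, or no vertices at all.

If $S$ is independent, its link in $\Delta_G$ is $\Delta_{G\setminus N[S]}$. By
Reisner's criterion \cite{Re}, every link of positive dimension in a
Cohen-Macaulay complex is connected.

\begin{defn}{\bf (Vertex decomposable graph)}
A vertex $v$ is a \emph{shedding vertex} of $G$ if each maximal independent set
of $G\setminus\{v\}$ is also maximal in $G$. The graph $G$ is \emph{vertex
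decomposable} if it has no edges, or if it has a shedding vertex $v$ for which
$G\setminus\{v\}$ and $G\setminus N[v]$ are vertex decomposable.
\end{defn}

A disjoint union of pure vertex decomposable graphs is pure vertex decomposable
\cite{Wo}. We will use the following standard test for a vertex not to be
shedding.

\begin{lem}\label{lem:shed}
Let $G$ be well-covered and let $v$ be a vertex which is not isolated. Suppose
that some independent set $S$ of $G\setminus N[v]$ dominates $N(v)$. Then $v$ is
not a shedding vertex, and $G\setminus\{v\}$ is not well-covered.
\end{lem}

\begin{proof}
Extend $S$ to a maximal independent set $S'$ of $G\setminus\{v\}$. Every neighbor
of $v$ is adjacent to a vertex of $S$, so $S'\cap N(v)=\emptyset$. Hence
$S'\cup\{v\}$ is a maximal independent set of $G$, and $|S'|=\alpha(G)-1$. On the
other hand, a maximal independent set of $G$ containing a neighbor of $v$ lies in
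$G\setminus\{v\}$ and has $\alpha(G)$ elements.
\end{proof}

\begin{defn}{\bf (Shelling)}
An ordering $F_1,\dots,F_s$ of the facets of a complex is a \emph{shelling} if,
whenever $i<j$, there are $v\in F_j\setminus F_i$ and $l<j$ with
$F_j\setminus F_l=\{v\}$.
\end{defn}

\begin{lem}\label{lem:shell}
Suppose that each facet $F_j$ has a subset $\rho_j$ such that
\begin{itemize}
\item[(i)] for every $v\in\rho_j$, the set $F_j\setminus\{v\}$ lies in an earlier
facet;
\item[(ii)] $\rho_j$ lies in no earlier facet.
\end{itemize}
Then $F_1,\dots,F_s$ is a shelling.
\end{lem}

\begin{proof}
Given $i<j$, choose $v\in\rho_j\setminus F_i$ by (ii). By (i) there is $l<j$ with
$F_j\setminus\{v\}\subseteq F_l$, and then $F_j\setminus F_l=\{v\}$.
\end{proof}

For a finite poset $P$, let $G(P)$ be the bipartite graph with vertices $a_p,b_p$
for $p\in P$, and with edges $a_pb_q$ for $p\preceq q$. Herzog and Hibi \cite{HH}
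proved that $G(P)$ is Cohen-Macaulay. Together with \cite[Corollary 2.12]{VT}, or
with Theorem \ref{th:vwc}, this gives the next lemma.

\begin{lem}\label{lem:poset}
The graph $G(P)$ is pure vertex decomposable, and $\alpha(G(P))=|P|$.
\end{lem}

By a \emph{monotone formula} we mean a conjunction of clauses, each of which is a
disjunction of three literals, not necessarily distinct. In each clause the
literals are required to be all positive or all negative.

\begin{thm}\label{th:sat} (\cite{Go}; see also \cite[Problem LO2]{GJ})
Deciding whether a monotone formula is satisfiable is NP-complete.
\end{thm}

\section{Unmixed case}

In this section we prove Theorem A. We first give a way to verify purity and
vertex decomposability together. It is a variant of the usual argument for
whiskered graphs \cite{DE,Wo}.

Given $U\subseteq V(G)$ and an independent set $A\subseteq U$, we write
\[
G_A=G\setminus(U\cup N(A)).
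\]
Let $S$ be a maximal independent set of $G$ and put $A=S\cap U$. A vertex of
$G_A$ outside $S$ has a neighbor in $S$, and this neighbor is not in $A$.
Therefore
\begin{equation}\label{eq:max}
S\setminus A\ \text{ is a maximal independent set of }G_A.
\end{equation}

\begin{lem}\label{lem:U}
Let $U\subseteq V(G)$ and let $d$ be an integer. Suppose that, for every
independent set $A\subseteq U$, the graph $G_A$ is well-covered with
$\alpha(G_A)=d-|A|$. Then $G$ is well-covered and $\alpha(G)=d$. If in addition
every $G_A$ is vertex decomposable, then so is $G$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:max}. We prove the second by induction
on $|U|$. If $U=\emptyset$, then $G=G_\emptyset$. Otherwise choose $u\in U$.

For the graph $G\setminus\{u\}$ and its subset $U\setminus\{u\}$, the graph
attached to an independent set $A$ is $G_A$. So this pair satisfies the
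hypotheses with the integer $d$. For the graph $G\setminus N[u]$ and its subset
$U\setminus N[u]$, the graph attached to $A$ is $G_{A\cup\{u\}}$. So this pair
satisfies the hypotheses with the integer $d-1$.

By induction, $G\setminus\{u\}$ and $G\setminus N[u]$ are vertex decomposable.
Every maximal independent set of $G\setminus\{u\}$ has $d=\alpha(G)$ elements, so
$u$ is a shedding vertex of $G$.
\end{proof}

From now on, $\varphi=C_1\wedge\dots\wedge C_m$ is a monotone formula with
$m\geq1$.

\begin{defn}\label{def:phi}
The graph $G_\varphi$ has nine vertices
\[
u_{j1},\ u_{j2},\ u_{j3},\qquad p_j,\ p_j',\ q_j,\ q_j',\qquad y_j,\ w_j
\]
for each $1\le j\le m$. The vertex $u_{js}$ represents the $s$-th literal of
$C_j$. The edges are

$\bullet$ $p_jp_j'$, $q_jq_j'$, $u_{j1}p_j$, $u_{j2}p_j'$, $u_{j2}q_j$,
$u_{j3}p_j'$ and $u_{j3}q_j'$, for all $j$;

$\bullet$ $y_ju_{js}$ and $w_ju_{js}$, for all $j$ and $s$;

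$\bullet$ $y_iw_j$, for all $i<j$;

$\bullet$ $u_{is}u_{jt}$, whenever these vertices represent complementary
literals.

The graph $G'_\varphi$ is obtained from $G_\varphi$ by adding four vertices
$y_0,w_{m+1},a,b$. Its new edges are $y_0b$, $ab$, $aw_{m+1}$, and those needed
so that $y_iw_j$ is an edge for all $0\le i<j\le m+1$.
\end{defn}

We put $U_j=\{u_{j1},u_{j2},u_{j3}\}$ and $U=U_1\cup\dots\cup U_m$.

\begin{rem}
As in the classical reduction \cite{CS,SS}, a maximal independent set will have
one extra vertex exactly when it leaves some clause unsatisfied. There the extra
vertex comes from a clique with one vertex per clause. Here the half graph
supplies $r+1$ vertices when $r\geq1$ clauses are unsatisfied, and the vertices
$p_j,p_j',q_j,q_j'$ cancel the dependence on $r$. The subgraph induced on
$U_j\cup\{p_j,p_j',q_j,q_j',y_j\}$ is the eight-vertex member of Pinter's family
\cite{Pi}.
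\end{rem}

\begin{lem}\label{lem:tf}
The graphs $G_\varphi$ and $G'_\varphi$ are triangle-free and $3$-colorable.
\end{lem}

\begin{proof}
It suffices to treat $G'_\varphi$. The subgraph induced on $U$ is bipartite,
since its edges join positive to negative literals. The graph
$G'_\varphi\setminus U$ is bipartite as well. One side consists of $a$ and all
$y_i,p_j,q_j$, and the other of $b$ and all $w_j,p_j',q_j'$. So a triangle would
have one or two vertices in $U$.

The neighbors of $u_{js}$ outside $U$ are $y_j$, $w_j$, at most one of
$p_j,p_j'$, and at most one of $q_j,q_j'$. They form an independent set, which
excludes the first possibility. Two adjacent vertices of $U$ belong to different
clauses, so they have no common neighbor outside $U$. This excludes the second.

Give color $1$ to the positive literals and color $2$ to the negative ones. Give
color $3$ to all $w_j,p_j,q_j$. For $1\le j\le m$, give $y_j,p_j',q_j'$ the color
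in $\{1,2\}$ which is not used on $U_j$. Finally give color $1$ to $y_0$ and $a$,
and color $2$ to $b$. This is a proper coloring.
\end{proof}

For an independent set $A\subseteq U$, put
\[
J(A)=\{j\in\{1,\dots,m\} \mid A\cap U_j=\emptyset\}.
\]
A subset of $U$ is independent exactly when it represents no two complementary
literals. Hence
\begin{equation}\label{eq:sat}
\varphi\text{ is satisfiable}\iff
J(A)=\emptyset\text{ for some independent set }A\subseteq U.
\end{equation}

\begin{lem}\label{lem:pieces}
Let $A\subseteq U$ be independent.
\begin{itemize}
\item[{\bf (1)}] If $J(A)\neq\emptyset$, then $(G_\varphi)_A$ and
$(G'_\varphi)_A$ are pure vertex decomposable. Their independence numbers are
$3m+1-|A|$ and $3m+2-|A|$, respectively.
\item[{\bf (2)}] If $J(A)=\emptyset$, then $(G_\varphi)_A$ and $(G'_\varphi)_A$
are well-covered. Their independence numbers are $3m-|A|$ and $3m+2-|A|$,
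respectively.
\end{itemize}
\end{lem}

\begin{proof}
Write $J(A)=\{j_1<\dots<j_r\}$ and $A_j=A\cap U_j$. Let $Q_j$ be the graph
induced on $\{p_j,p_j',q_j,q_j'\}\setminus N(A_j)$. Let $H$ be the graph induced
on $\{y_j,w_j\mid j\in J(A)\}$, and let $H'$ be the graph induced on
$V(H)\cup\{y_0,w_{m+1},a,b\}$. Then we have disjoint unions
\[
(G_\varphi)_A=Q_1\sqcup\dots\sqcup Q_m\sqcup H,\qquad
(G'_\varphi)_A=Q_1\sqcup\dots\sqcup Q_m\sqcup H'.
\]

Each $Q_j$ is a disjoint union of edges and isolated vertices, so it is pure
vertex decomposable. Omitting the index $j$, the possibilities are as follows.
\[
\begin{array}{c|c|c}
A_j & V(Q_j) & \alpha(Q_j)\\ \hline
\emptyset & p,p',q,q' & 2\\
u_1 & p',q,q' & 2\\
u_2 & p,q' & 2\\
u_3 & p,q & 2
\end{array}
\qquad\qquad
\begin{array}{c|c|c}
A_j & V(Q_j) & \alpha(Q_j)\\ \hline
u_1,u_2 & q' & 1\\
u_1,u_3 & q & 1\\
u_2,u_3 & p & 1\\
u_1,u_2,u_3 & \emptyset & 0
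\end{array}
\]
Thus $\alpha(Q_j)=3-|A_j|$ if $A_j\ne\emptyset$, and $\alpha(Q_j)=2$ otherwise.
Summing over $j$ gives
\begin{equation}\label{eq:Q}
\sum_{j=1}^m\alpha(Q_j)=3m-|A|-r.
\end{equation}

Suppose that $r\geq1$. Put $j_0=0$ and $j_{r+1}=m+1$, and set $a_i=y_{j_i}$ and
$b_i=w_{j_{i+1}}$ for $0\le i\le r$. Then $a_ib_l$ is an edge if and only if
$i\le l$.

The graph $H$ consists of the two isolated vertices $b_0$ and $a_r$ together with
$G(P)$, where $P$ is the chain $1\prec\dots\prec r-1$ (empty if $r=1$). By Lemma
\ref{lem:poset}, $H$ is pure vertex decomposable with $\alpha(H)=r+1$.

Next set $a_*=a$ and $b_*=b$. Let $P'$ be the chain $0\prec1\prec\dots\prec r$
with one more element $*$, whose only relations are $0\prec *\prec r$. This is a
poset because $r\geq1$, and $H'=G(P')$. So $H'$ is pure vertex decomposable with
$\alpha(H')=r+2$. Together with \eqref{eq:Q}, this proves (1).

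If $r=0$, then $H$ has no vertices and $H'$ is the $4$-cycle $y_0,w_{m+1},a,b$.
Both graphs are well-covered, with independence numbers $0$ and $2$. Now (2)
follows from \eqref{eq:Q}.
\end{proof}

\begin{thm}\label{th:red}
For every monotone formula $\varphi$, the graph $G'_\varphi$ is well-covered.
Moreover, for every field $k$ the following are equivalent:
\begin{itemize}
\item[{\bf (1)}] $\varphi$ is not satisfiable.
\item[{\bf (2)}] $G_\varphi$ is well-covered.
\item[{\bf (3)}] $G_\varphi$ is pure vertex decomposable.
\item[{\bf (4)}] $G'_\varphi$ is Cohen-Macaulay over $k$.
\item[{\bf (5)}] $G'_\varphi$ is pure vertex decomposable.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:pieces}, every graph $(G'_\varphi)_A$ is well-covered with
independence number $3m+2-|A|$. So $G'_\varphi$ is well-covered by Lemma
\ref{lem:U}.

If (1) holds, then $J(A)\ne\emptyset$ for all independent $A\subseteq U$, by
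\eqref{eq:sat}. Lemmas \ref{lem:pieces}(1) and \ref{lem:U} then give (3) and (5).
The implications $(3)\Rightarrow(2)$ and $(5)\Rightarrow(4)$ are contained in
\eqref{eq:chain}.

It remains to show that (2) and (4) fail when $\varphi$ is satisfiable. In that
case choose an independent set $A\subseteq U$ with $J(A)=\emptyset$.

Let $S$ be a maximal independent set of $G_\varphi$ containing $A$. Then
$J(S\cap U)=\emptyset$, so $|S|=3m$ by \eqref{eq:max} and Lemma
\ref{lem:pieces}(2). Let $S'$ be a maximal independent set of $G_\varphi$
containing $y_1$. Then $1\in J(S'\cap U)$, so $|S'|=3m+1$ by \eqref{eq:max} and
Lemma \ref{lem:pieces}(1). Hence (2) fails.

The set $N(A)$ contains $y_j$ and $w_j$ for all $1\le j\le m$. Therefore the
$4$-cycle $y_0,w_{m+1},a,b$ is a connected component of
$G'_\varphi\setminus N[A]$. Let $B$ be a maximal independent set in the union of
the other components. Then $G'_\varphi\setminus N[A\cup B]$ is exactly this
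$4$-cycle. So the link of $A\cup B$ consists of two disjoint edges, and (4) fails
by Reisner's criterion.
\end{proof}

\begin{proof}[Proof of Theorem A]
The graphs $G_\varphi$ and $G'_\varphi$ have $9m$ and $9m+4$ vertices, and they
can be constructed in polynomial time. They are triangle-free and $3$-colorable
by Lemma \ref{lem:tf}. By Theorem \ref{th:red} and \eqref{eq:chain}, the
well-covered graph $G'_\varphi$ is also shellable exactly when $\varphi$ is not
satisfiable. So all the hardness assertions follow from Theorems \ref{th:sat} and
\ref{th:red}. The problem in (1) belongs to coNP, because two maximal independent
sets of different sizes certify that a graph is not well-covered.
\end{proof}

\section{Vertex decomposability in the Cohen-Macaulay case}

Let $T$ be a tournament on $[n]=\{1,\dots,n\}$. This means that for distinct
$i,j$ exactly one of the arcs $i\to j$ and $j\to i$ is present. Put
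\[
\Out(s)=\{i\in[n]\mid s\to i\},\qquad \In(s)=\{i\in[n]\mid i\to s\}.
\]
For disjoint sets $K$ and $L$, we write $K\Rightarrow L$ if $i\to j$ for all
$i\in K$ and $j\in L$. All cycles in a tournament are understood to be directed,
and we identify a cycle with its vertex set. We call $T$ \emph{admissible} if it
has no two disjoint cycles $C,C'$ with $C\Rightarrow C'$.

It is convenient to adjoin two indices $0$ and $n+1$, with $0\to n+1$ and
$0\to i\to n+1$ for all $i\in[n]$.

\begin{defn}\label{def:GT}
The graph $G_T$ has the $3n+2$ vertices
\[
x_1,\dots,x_n,\qquad y_0,y_1,\dots,y_n,\qquad w_1,\dots,w_n,w_{n+1}.
\]
Its edges are

$\bullet$ $x_iy_i$ and $x_iw_i$, for all $i\in[n]$;

$\bullet$ $y_iw_j$, whenever $i\to j$.
\end{defn}

The graph $G_T$ is connected, since $y_0$ is adjacent to every $w_j$ and
$w_{n+1}$ is adjacent to every $y_i$. It is triangle-free, since the vertices
$y_i$ and $w_j$ induce a bipartite graph and the two neighbors of $x_i$ are not
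adjacent.

We now list the facets of $\Delta_{G_T}$. For $Z\subseteq[n]$, the strong
components of the tournament induced on $Z$ can be numbered $K_1,\dots,K_t$ so
that $K_g\Rightarrow K_{g'}$ for $g<g'$. Here $t=0$ if $Z=\emptyset$. Put
$K_0=\{0\}$ and $K_{t+1}=\{n+1\}$. For each $h\in\{0,\dots,t+1\}$ with $|K_h|=1$,
define
\[
F(Z,h)=\{x_i\mid i\in[n]\setminus Z\}\ \cup\
\Bigl\{w_i\Bigm| i\in\bigcup_{1\le g\le h}K_g\Bigr\}\ \cup\
\Bigl\{y_i\Bigm| i\in\bigcup_{h\le g\le t}K_g\Bigr\}.
\]
If $y_i$ and $w_j$ belong to this set, then $j\to i$ or $i=j$. So $F(Z,h)$ is
independent. It has $n+1$ elements, and it determines the pair $(Z,h)$.

A strong component with more than one element contains a cycle. Hence, when $T$
is admissible,
\begin{equation}\label{eq:one}
\text{at most one of $K_0,\dots,K_{t+1}$ has more than one element.}
\end{equation}
The \emph{support} of a set $S$ of vertices is
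$\{i\in[n]\mid y_i\in S\text{ or }w_i\in S\}$.

\begin{lem}\label{lem:facets}
Let $T$ be admissible, and let $S$ be an independent set of $G_T$ with support
$Z$. Then $S\subseteq F(Z,h)$ for some $h$. Consequently the sets $F(Z,h)$ are
the facets of $\Delta_{G_T}$, and $G_T$ is well-covered with $\alpha(G_T)=n+1$.
\end{lem}

\begin{proof}
Put $Y=\{i\mid y_i\in S\}$ and $W=\{j\mid w_j\in S\}$. Then $Z\subseteq Y\cup W$,
and no arc goes from $Y$ to $W$. Thus, if $i\in Y$ and $i\to j$ with $j\in Z$,
then $j\in Y\setminus W$. By strong connectivity, a component $K_g$ with
$|K_g|>1$ which meets $Y$ is contained in $Y\setminus W$.

Let $h_1$ be the largest $g$ with $K_g\cap W\neq\emptyset$, and put $h_1=0$ if
$W=\emptyset$. Let $h_2$ be the smallest $g$ with $K_g\cap Y\ne\emptyset$, and
put $h_2=t+1$ if $Y=\emptyset$. Since no arc goes from $Y$ to $W$, we have
$h_1\le h_2$. Since each of $K_1,\dots,K_t$ meets $Y\cup W$, we have
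$h_2\le h_1+1$.

If $h_1=h_2$, then $K_{h_1}$ is $K_0$ or $K_{t+1}$, or it meets both $Y$ and $W$.
In each case it has one element. If $h_2=h_1+1$, then one of $K_{h_1}$ and
$K_{h_2}$ has one element, by \eqref{eq:one}. So we can choose $h\in\{h_1,h_2\}$
with $|K_h|=1$. From $h_1\le h\le h_2$ it follows that all vertices $w_j$ and
$y_i$ of $S$ lie in $F(Z,h)$. If $x_i\in S$, then $i\notin Z$, so
$x_i\in F(Z,h)$ as well.
\end{proof}

\begin{prop}\label{prop:shell}
If $T$ is admissible, then $G_T$ is pure shellable.
\end{prop}

\begin{proof}
For a given $Z$, let $c$ be the index of the component with more than one
element, and put $c=t+2$ if there is none. Call the facet $F(Z,h)$ \emph{left} if
$h<c$, and \emph{right} if $h>c$.

Order the subsets $Z$ of $[n]$ so that $|Z|$ never decreases, and list the facets
in blocks according to $Z$. Within a block, list first the left facets by
increasing $h$, and then the right facets by decreasing $h$.

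Fix a facet $F=F(Z,h)$ and write $K_h=\{s\}$. Let $\rho$ be obtained from $F$ by
removing all vertices $x_i$, and also removing $y_s$ if $F$ is left and $w_s$ if
$F$ is right. (If $F$ is left and $s=n+1$, there is no vertex $y_s$ to remove.)
The set $\rho$ has support $Z$. We check the two conditions of Lemma
\ref{lem:shell}.

\smallskip
\noindent\textit{Condition} (i). Let $v\in\rho$. Suppose first that $v$ is $y_i$
or $w_i$ with $i\ne s$. Then $i\in Z$, and $F$ contains only one of $y_i,w_i$. So
$F\setminus\{v\}$ has support $Z\setminus\{i\}$. By Lemma \ref{lem:facets} it
lies in a facet of an earlier block.

Two cases remain. If $F$ is left and $v=w_s$, then $h\geq1$ and
$F\setminus\{v\}$ lies in the earlier left facet $F(Z,h-1)$. If $F$ is right and
$v=y_s$, then $h\le t$ and $F\setminus\{v\}$ lies in the earlier right facet
$F(Z,h+1)$.

\smallskip
\noindent\textit{Condition} (ii). Suppose that $\rho\subseteq F(Z',h')$. Then
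$Z\subseteq Z'$. If $Z'\neq Z$, the facet $F(Z',h')$ is in a later block. So
assume that $Z'=Z$.

If $F$ is left, then $h=0$ or $w_s\in\rho$. In both cases $h'\geq h$, so
$F(Z,h')$ does not precede $F$.

If $F$ is right, then $h=t+1$ or $y_s\in\rho$, and so $h'\le h$. Also $\rho$
contains $w_i$ for all $i\in K_c$, and so $h'>c$. Thus $F(Z,h')$ is a right facet
which does not precede $F$.
\end{proof}

The next result shows how cycles in $T$ prevent vertices from being shedding.

\begin{prop}\label{prop:noshed}
Let $T$ be admissible, with $n\geq 1$. Suppose that $\Out(s)$ and $\In(s)$ each
contain a cycle, for every $s\in[n]$. Then $G_T$ has no shedding vertex, and
$G_T\setminus\{v\}$ is not well-covered for any vertex $v$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:shed} and \ref{lem:facets}, it is enough to find, for every
vertex $v$, an independent set $S$ of $G_T\setminus N[v]$ which dominates $N(v)$.

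For a set $D\subseteq[n]$ containing a cycle, choose such a cycle $C$ and put
\[
Y_D=\{y_i\mid i\in C\}\cup\{x_i\mid i\in D\setminus C\},\qquad
W_D=\{w_i\mid i\in C\}\cup\{x_i\mid i\in D\setminus C\}.
\]
Both sets are independent. Every element of $C$ has a predecessor and a successor
on $C$. Hence $Y_D$ dominates $\{w_j\mid j\in D\cup\{n+1\}\}$, and $W_D$
dominates $\{y_i\mid i\in D\cup\{0\}\}$.

For $v=y_0$ take $S=Y_{[n]}$, and for $v=w_{n+1}$ take $S=W_{[n]}$.

Let $v=y_s$ with $s\in[n]$. Then
\[
N(v)=\{x_s\}\cup\{w_j\mid j\in\Out(s)\cup\{n+1\}\}.
\]
Take $S=Y_{\Out(s)}\cup\{w_s\}$. The neighbors of $w_s$ are $x_s$, $y_0$ and the
$y_i$ with $i\in\In(s)$, so $S$ is independent. It avoids $N[v]$ and dominates
$N(v)$. Symmetrically, for $v=w_s$ take $S=W_{\In(s)}\cup\{y_s\}$.

Finally let $v=x_s$, so that $N(v)=\{y_s,w_s\}$. Since $T$ is admissible and both
$\In(s)$ and $\Out(s)$ contain cycles, we cannot have
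$\In(s)\Rightarrow\Out(s)$. So there are $j\in\Out(s)$ and $i\in\In(s)$ with
$j\to i$. The set $S=\{w_j,y_i\}$ is independent and avoids $N[v]$. It dominates
$N(v)$, because $y_sw_j$ and $y_iw_s$ are edges.
\end{proof}

\begin{lem}\label{lem:paley}
For every $n\geq7$ there is an admissible tournament on $[n]$ in which all the
sets $\Out(s)$ and $\In(s)$ contain a cycle.
\end{lem}

\begin{proof}
Let $T_7$ be the Paley tournament on $\mathbb Z/7\mathbb Z$, in which $i\to j$ if
and only if $j-i\in\{1,2,4\}$. The set $\Out(0)$ is the cycle $1\to2\to4\to1$,
and $\In(0)$ is the cycle $3\to5\to6\to3$. By translation, every out-neighborhood
and every in-neighborhood in $T_7$ is a cycle of length three.

Let $T$ be obtained from $T_7$ by replacing one vertex with a transitive
tournament on $n-6$ vertices. There is a natural map $\pi\colon T\to T_7$, and
the arcs between different fibers are directed as in $T_7$. Lifting the cycles
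above, we see that every $\Out(s)$ and every $\In(s)$ in $T$ contains a cycle.

Suppose that $C\Rightarrow C'$ for two disjoint cycles of $T$. The vertex set of
any cycle in a tournament contains a cycle of length three, so we may assume that
$|C|=|C'|=3$. The fibers of $\pi$ are transitive, and a vertex outside a fiber
is related in the same way to all its elements. Hence $\pi$ is injective on $C$
and on $C'$.

Assume that $i\in C$ and $i'\in C'$ lie in the same fiber, and let $j$ be the
successor of $i$ on $C$. Then $i'\to j$, which contradicts $C\Rightarrow C'$. So
$\pi(C)$ and $\pi(C')$ are disjoint cycles of length three with
$\pi(C)\Rightarrow\pi(C')$. A vertex of $\pi(C)$ then has three out-neighbors in
$\pi(C')$ and one more in $\pi(C)$. This is impossible in $T_7$, so $T$ is
admissible.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $n=d-1$ and take $T$ as in Lemma \ref{lem:paley}. The graph $G_T$ is
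connected and triangle-free, and it has $3n+2=3d-1$ vertices. By Lemma
\ref{lem:facets} we have $\alpha(G_T)=d$. Assertions (1) and (2) follow from
Propositions \ref{prop:shell} and \ref{prop:noshed}. Since $G_T$ has edges but no
shedding vertex, it is not vertex decomposable.
\end{proof}

The paper \cite{MMCRTY} closes by recalling a suggestion of Villarreal \cite{V1}:
a Cohen-Macaulay graph should have a vertex whose deletion is again
Cohen-Macaulay. This holds for bipartite graphs by \cite{EV}. Theorem B shows
that it fails for triangle-free graphs, over every field, already on $23$
vertices.

Every Cohen-Macaulay graph constructed in this paper is shellable, so our results
leave the following open.

\begin{ques}
Let $G$ be a triangle-free graph which is Cohen-Macaulay over some field. Must
$G$ be shellable? Must it at least be Cohen-Macaulay over every field?
\end{ques}

\end{document}
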